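\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{bm,amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gh}{\widehat{\bm g}}
\newcommand{\wh}{\widehat}
\newcommand{\nb}{\bar\nabla}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Action across a change of signature for arbitrary observers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The metrics $\gh^{-1}=\bm g^{-1}-\Theta\,\bm u\otimes\bm u$ pass from Euclidean to Lorentzian signature as $\Theta$ runs from $-2$ to $0$. Kothawala showed that, for a hypersurface orthogonal geodesic field $\bm u$, a step in $\Theta$ puts the Gibbons-Hawking-York term into the Ricci scalar of $\gh$. We compute the step limit of the action itself, measure included, for an arbitrary unit timelike $\bm u$ and an arbitrary transition surface, and we determine the theories in which this limit exists.

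\noindent
(i) In every Lovelock theory the limit exists, is independent of the profile of $\Theta$, and has a closed form. On a surface orthogonal to $\bm u$ it supplies both the Lorentzian and the Euclidean Myers boundary terms.
(ii) Among all Lagrangians polynomial in the curvature and its covariant derivatives, only those with Lovelock field equations always have a finite step limit.
(iii) On any solution of Einstein's equations, the resulting Euclidean action is exactly $(4\pi G_N)^{-1}\int\omega_{ab}\omega^{ab}$, where $\omega_{ab}$ is the vorticity of $\bm u$. It is thus non-negative, and it vanishes precisely for irrotational observers. Any dynamical Lovelock term of higher order destroys this positivity.

\noindent
We illustrate the results in de Sitter, Schwarzschild and Minkowski spacetimes.
\end{abstract}

\maketitle

\section{Introduction}

The rule $t\to-it$ has no invariant meaning in a general spacetime. One can instead choose a unit timelike field $\bm u$ and reverse the sign of the metric along it \cite{HE,CRV,Samuel}. Kothawala \cite{K1} made this reversal depend on position, so that a single metric
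\begin{equation}
\wh g^{ab}=g^{ab}-\Theta\,u^au^b
\label{eq:ginv}
\end{equation}
has a Euclidean region ($\Theta=-2$) and a Lorentzian region ($\Theta=0$), separated by a surface $\Sigma_0$. For a geodesic $\bm u$ orthogonal to the level surfaces of $\Theta$, he obtained
\begin{equation}
\wh R=(1+\Theta)R-\Theta\,{}^{(3)}R+\dot\Theta K ,
\label{eq:source}
\end{equation}
where the dot is the derivative along $\bm u$. For a step profile the last term is $2K\delta_{\Sigma_0}$, the Gibbons-Hawking-York (GHY) term \cite{GHY}.

This is a statement about $\wh R$, and it does not yet determine an action. The measure contains $(1+\Theta)^{-1/2}$, which diverges and changes phase on the support of the delta function. In \cite{K2} the measure on $\Sigma_0$ was fixed by a prescription. For geodesics leaving a single event, the Euclidean action was then found to be proportional to $G_{ab}u^au^b$, at leading order in the size of the Euclidean region. Singh and Kothawala \cite{SK} extended the curvature formulas to accelerated, hypersurface orthogonal congruences and applied them to holonomy and to Lovelock entropy, leaving aside the Riemann tensor for rotating congruences. Singh and Bondarenko \cite{SB} have recently used smooth profiles, again with $\nabla\Theta$ along $\bm u$, to drive inflation.

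{\it Three questions}:

Does the action have a step limit that is independent of the profile, even if the observers rotate and $\Sigma_0$ is not orthogonal to them? For which gravitational Lagrangians is this so? And how does the result depend on $\bm u$, an issue raised in \cite{K1}? Results 2, 3 and 4 below answer these questions in turn. Their basis is Result 1, which says that the Lovelock density of $\gh$ is {\it linear} in the odd powers of $(1+\Theta)^{-1/2}$, whatever $\bm u$ and $\Theta$ may be.

Several ingredients are known. A complex lapse as a bridge between the signatures was studied by Hayward \cite{Hayward} and by Banerjee and Niedermaier \cite{BN}, and Embacher \cite{Embacher} compared Einstein-Hilbert actions for signature change. Olea \cite{Olea} computed curvatures of (\ref{eq:ginv}) for constant $\Theta$, allowing vorticity. For hypersurface orthogonal $\bm u$, it follows from the canonical form of Teitelboim and Zanelli \cite{TZ} that the Lovelock action can be written without derivatives of the lapse. The boundary terms we recover are those of Myers \cite{Myers}, and independence of the profile has an analogue for thin shells of fixed signature \cite{GW}. To our knowledge, the step limit for general $\bm u$ and $\Sigma_0$, its converse, and the exact positivity statement are new.

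\section{Metrics describing a transition of finite width}
\label{sec:setup}

Let $(\mathcal M,\bm g)$ be a smooth spacetime of dimension $D\geq3$ and signature $(-+\dots+)$, with volume element $\dd v$. Let $\bm u$ be any smooth unit timelike field, and put $t_a=g_{ab}u^b$ and $h_{ab}=g_{ab}+t_at_b$. We call a tensor {\it spatial} if it is orthogonal to $\bm u$ on every index. With $N=(1+\Theta)^{-1/2}$, Eq.~(\ref{eq:ginv}) reads
\begin{equation}
\wh g_{ab}=h_{ab}-N^2t_at_b,\qquad \sqrt{-\wh g}=N\sqrt{-g}.
\label{eq:g}
\end{equation}
The value $N=1$ gives $\bm g$, and $N=-i$ gives the Euclidean metric $\bm g_E=\bm g+2\,\bm t\otimes\bm t$. We take $-i$ rather than $+i$ because this is the branch on which $e^{iS}$ damps ordinary matter fields \cite{LSKS}.

The Euclidean region is $\V=\{\lambda\leq0\}$, with boundary $\Sigma_0=\{\lambda=0\}$. Here $\lambda$ is any smooth function with $\dd\lambda\neq0$ on $\Sigma_0$. No relation between $\lambda$ and $\bm u$ is assumed, and $\Sigma_0$ may have several components and any causal character. To keep integrals finite we take $\{\lambda\leq w_0\}$ to be compact for some $w_0>0$. The local formulas do not need this assumption.

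A transition of width $w$ can be described in two ways.

{\it Complex profiles}: $N=\nu(\lambda/w)$. The function $\nu(x)$ is smooth and nowhere zero, takes values in the closed fourth quadrant, and equals $-i$ for $x\leq-1$ and $1$ for $x\geq1$.

{\it Real profiles}: $\Theta=\vartheta(\lambda/w)$, as in \cite{K1}. The function $\vartheta(x)$ is smooth and real, equals $-2$ for $x\leq-1$ and $0$ for $x\geq1$, and has $\vartheta'\neq0$ wherever $\vartheta=-1$. We set $N=(1+\Theta+i\epsilon)^{-1/2}$, with the principal branch, and let $\epsilon\to0^+$ at fixed $w$ in the sense of distributions.

For a Lagrangian $L$ we write $\wh L=L[\gh]$ and study
\begin{equation}
S_w=\int\dd v\,\big(N\wh L-L\big),
\label{eq:Sw}
\end{equation}
the action of $\gh$ relative to that of $\bm g$. The integrand has compact support (for real profiles, once $\epsilon\to0^+$ has been taken).

We need one analytic fact. Let $N_0$ equal $-i$ in $\V$ and $1$ outside. For either kind of profile and every integer $p$,
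\begin{equation}
N^p\longrightarrow N_0^p\quad\text{as distributions when } w\to0 .
\label{eq:powers}
\end{equation}
To see this, write $N^p-N_0^p=\tau_p(\lambda/w)$. For a complex profile, $\tau_p$ is a bounded function supported in $[-1,1]$. For a real profile it is a distribution supported there, because $(s+i\epsilon)^{-p/2}$ has a distributional limit \cite{Hormander} and $s=1+\vartheta$ is a good coordinate near each of its zeros. Given a test function $\varphi$, the function $\Phi(y)=\int\dd v\,\varphi\,\delta(\lambda-y)$ is smooth near $y=0$. Hence
\[
\int\dd v\,\varphi\,(N^p-N_0^p)=w\,\big\langle\tau_p(x),\Phi(wx)\big\rangle=O(w).
\]

\section{The geometry of $\gh$ for an arbitrary congruence}
\label{sec:geometry}

In this section $N$ is an arbitrary smooth positive function. All the final identities are polynomial in $N$, $1/N$ and the derivatives of $N$. They therefore hold for complex, nowhere vanishing $N$ as well.

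\subsection{The curvature tensor}

We use the standard threading decomposition (see, e.g., \cite{BC}),
\[
\nabla_at_b=K_{ab}+\omega_{ab}-t_aa_b .
\]
Here $K_{ab}$ is symmetric with trace $K$, the vorticity $\omega_{ab}$ is antisymmetric, $a_b$ is the acceleration, and all three are spatial. We write $\omega^2=\omega_{ab}\omega^{ab}\geq0$ and denote the spatially projected covariant derivative by $\nb$. For spatial vector fields $X,Y$,
\begin{equation}
[X,Y]=[X,Y]^\perp+2\omega(X,Y)\,\bm u,\qquad [X,Y]^\perp=\nb_XY-\nb_YX ,
\label{eq:bracket}
\end{equation}
where $\perp$ is the spatial projection.

The unit field of $\gh$ is $\wh{\bm u}=\bm u/N$, with one-form $\wh{\bm t}=N\bm t$. Evaluating $\tfrac12\mathcal L_{\wh u}\bm h$ and $\dd\wh{\bm t}=\dd N\wedge\bm t+N\dd\bm t$, we find
\begin{equation}
\wh\nabla_a\wh t_b=\wh B_{ab}-\wh t_a\wh a_b,\qquad
\wh B_{ab}=N^{-1}K_{ab}+N\omega_{ab},\qquad
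\wh a_b=a_b+N^{-1}\nb_bN .
\label{eq:kin}
\end{equation}
The Koszul formula for three spatial fields involves only $\bm h$, so $\nb$ is the same for $\bm g$ and $\gh$. Using also the absence of torsion,
\begin{equation}
\wh\nabla_XY=\nb_XY+\wh B(X,Y)\,\wh{\bm u},\qquad
(\wh\nabla_{u}Y)^\perp=[\bm u,Y]^\perp+N\wh B(Y,\cdot)^\sharp .
\label{eq:conn}
\end{equation}
Insert (\ref{eq:bracket}) and (\ref{eq:conn}) in $\wh R(X,Y)=[\wh\nabla_X,\wh\nabla_Y]-\wh\nabla_{[X,Y]}$. For spatial $V,Z$ this gives
\begin{align*}
\gh\big(V,\wh R(X,Y)Z\big)={}&\wh B(Y,Z)\wh B(X,V)-\wh B(X,Z)\wh B(Y,V)-2N^2\omega(X,Y)\,\omega(Z,V)\\
&+\bm h\big(V,[\nb_X,\nb_Y]Z-\nb_{[X,Y]^\perp}Z\big)-2\omega(X,Y)\big\{\bm h(V,[\bm u,Z])+K(Z,V)\big\}.
\end{align*}
The second line is independent of $N$, and so are the $K\omega$ cross terms in the first. We can thus eliminate them by subtracting the same equation at $N=1$.

Take an orthonormal frame $(\wh{\bm u},\bm e_i)$, with $0$ labelling $\wh{\bm u}$ and $i,j,k,l$ spatial. The result is $\wh R_{ijkl}=\rho_{ijkl}(N)$, where
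\begin{equation}
\rho_{ijkl}(n)=R_{ijkl}+(n^{-2}-1)\big(K_{ik}K_{jl}-K_{il}K_{jk}\big)
+(n^2-1)\big(\omega_{ik}\omega_{jl}-\omega_{il}\omega_{jk}+2\omega_{ij}\omega_{kl}\big).
\label{eq:gauss}
\end{equation}
The remaining components come from $\wh R(X,Y)\wh{\bm u}$ and $\wh R(X,\wh{\bm u})\wh{\bm u}$. With $\wh\nabla_X\wh{\bm u}=\wh B(X,\cdot)^\sharp$ and $[\wh{\bm u},X]=[\wh{\bm u},X]^\perp+\wh a(X)\wh{\bm u}$, they are
\begin{align}
\wh R_{i0kl}&=\nb_k\wh B_{li}-\nb_l\wh B_{ki}-2N\omega_{kl}\,\wh a_i ,
\label{eq:codazzi}\\
\wh R_{i0k0}&=\nb_k\wh a_i+\wh a_k\wh a_i-N^{-1}(\mathcal L_u\wh B)_{ki}+\wh B_{kl}\wh B_i{}^l .
\label{eq:ricci}
\end{align}
Eqs.~(\ref{eq:gauss})--(\ref{eq:ricci}) give the full Riemann tensor for any $\bm u$ and any $\Theta$. For constant $N$, Eq.~(\ref{eq:gauss}) agrees with the sectional curvatures in \cite{Olea}. Two features will matter:
\begin{itemize}
\item $\wh R_{ijkl}$ is even in $N$ and contains no derivative of $N$, even when $\omega_{ab}\neq0$.
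\item $\wh R_{i0kl}$ is odd in $N$. The only derivative of $N$ in it is $\nb N$, which enters at most linearly.
\end{itemize}

\subsection{The Lovelock density}

A Lovelock Lagrangian \cite{Lovelock} has the form
\begin{equation}
L=\sum_m\frac{c_m}{2^m}\,\delta^{a_1b_1\dots a_mb_m}_{c_1d_1\dots c_md_m}\,
R^{c_1d_1}{}_{a_1b_1}\cdots R^{c_md_m}{}_{a_mb_m}=c_0+c_1R+\dots,
\label{eq:L}
\end{equation}
where the couplings are real and $\delta$ is the determinant of Kronecker deltas. Its variation is (see \cite{PK})
\begin{equation}
\delta(\sqrt{-g}L)=\sqrt{-g}\,\Big[-E^{ab}\delta g_{ab}+\nabla_a\big(2P^{abcd}\nabla_d\delta g_{bc}\big)\Big],
\label{eq:var}
\end{equation}
with
\begin{align*}
E^a{}_b&=-\sum_m\frac{c_m}{2^{m+1}}\,\delta^{a\,a_1b_1\dots a_mb_m}_{b\,c_1d_1\dots c_md_m}\prod_{r=1}^mR^{c_rd_r}{}_{a_rb_r},\\
P^{ab}{}_{cd}&=\sum_m\frac{m\,c_m}{2^{m}}\,\delta^{ab\,a_2b_2\dots a_mb_m}_{cd\,c_2d_2\dots c_md_m}\prod_{r=2}^mR^{c_rd_r}{}_{a_rb_r}.
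\end{align*}
The tensor $P^{abcd}$ has the symmetries of the Riemann tensor.

The index $0$ can appear at most once in each row of a determinant. So $\wh E^0{}_0$ and $\wh P^{0j}{}_{0k}$ involve only the spatial components (\ref{eq:gauss}). Explicitly, $2\wh E_{00}=\mathcal H(N)$ and $-2\wh P^{0j0k}=\Pi^{jk}(N)$, where
\begin{align}
\mathcal H(n)&=\sum_m\frac{c_m}{2^m}\,\delta^{i_1j_1\dots i_mj_m}_{k_1l_1\dots k_ml_m}\prod_{r=1}^m\rho^{k_rl_r}{}_{i_rj_r}(n),
\label{eq:H}\\
\Pi^j{}_k(n)&=\sum_m\frac{m\,c_m}{2^{m-1}}\,\delta^{j\,i_2j_2\dots i_mj_m}_{k\,k_2l_2\dots k_ml_m}\prod_{r=2}^m\rho^{k_rl_r}{}_{i_rj_r}(n).
\label{eq:Pi}
\end{align}
Both are even Laurent polynomials in $n$.

\medskip
\noindent{\bf Result 1.} {\it For every Lovelock Lagrangian there are finitely many smooth real fields $W_p$, $J_p^a$ and spatial $F_p^{ab}$, built from $\bm g$ and $\bm u$ alone, such that for every $N$
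\begin{equation}
N\wh L=\sum_{p\ \mathrm{odd}}\Big\{W_p\,N^p+\nabla_a\Big[J^a_p\,N^p+F^{ab}_p\,\nabla_b(N^p)\Big]\Big\}.
\label{eq:main}
\end{equation}
Write $W(n)=\sum_pW_pn^p$, and likewise $J^a(n)$ and $F^{ab}(n)$. Then}
\begin{equation}
\frac{\partial W}{\partial n}=\mathcal H(n),\qquad
-t_aJ^a(n)=2\int_0^{1/n}\dd s\;K_{jk}\,\Pi^{jk}(1/s).
\label{eq:WJ}
\end{equation}

\noindent{\it Proof.} Replace $N$ by $zN$, with $z$ constant, and let $\delta$ denote $\partial/\partial z$ at $z=1$. Then $\delta\wh g_{ab}=-2\wh t_a\wh t_b$. For any vector field $V^a$ we have $N\wh\nabla_aV^a=\nabla_a(NV^a)$. Eq.~(\ref{eq:var}), applied to $\gh$, therefore gives
\begin{equation}
\delta(N\wh L)=N\mathcal H(N)+\nabla_aU^a,\qquad U^a=-4N\wh P^{abcd}\,\wh\nabla_d(\wh t_b\wh t_c).
\label{eq:scale}
\end{equation}
Using (\ref{eq:kin}) and $\wh t_0=-1$,
\begin{equation}
U^a=-\frac2N\,\Pi^{jk}K_{jk}\,u^a
+\Big[4N\big(\wh P^{ij0k}+\wh P^{i0jk}\big)\wh B_{kj}-2\,\Pi^{ij}\big(Na_j+\nb_jN\big)\Big]e_i^a .
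\label{eq:U}
\end{equation}

Consider a component of $\wh P$ with a single index $0$. The other row of the determinant must then contain exactly one $0$, among the contracted indices. Each term thus has one factor of type (\ref{eq:codazzi}), and its other curvature factors are of type (\ref{eq:gauss}). The components (\ref{eq:ricci}) do not enter $U^a$ at all.

By the two features noted above, $U^a$ is odd in $N$, and the only derivative of $N$ in it is $\nb N$. This enters at most linearly, and only in the spatial part. Since $N^{p-1}\nb N=\nb(N^p)/p$, we may write
\[
U^a=\sum_{p\ \mathrm{odd}}p\,\Big[J^a_pN^p+F_p^{ab}\nabla_b(N^p)\Big],\qquad
N\mathcal H(N)=\sum_{p\ \mathrm{odd}}p\,W_pN^p ,
\]
with $F_p^{ab}$ spatial. These equations define the coefficients.

Now $\gh$ and its inverse are Laurent polynomials in $N^2$. So $N\wh L$ is a finite sum of terms that are homogeneous of odd degree $p$ under $N\to zN$, and $\delta$ multiplies each term by its degree. An odd $p$ is never zero. We can therefore divide the part of (\ref{eq:scale}) of degree $p$ by $p$ and sum over $p$, which gives (\ref{eq:main}).

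The first of Eqs.~(\ref{eq:WJ}) follows from the definition of $W_p$. For the second, a term $\kappa\,n^{-2r}$ in $K_{jk}\Pi^{jk}(n)$ contributes $-2\kappa\,n^{-2r-1}$ to $-t_aU^a$, and hence $2\kappa\,n^{-2r-1}/(2r+1)$ to $-t_aJ^a$. This is the stated integral. If $\omega_{ab}\neq0$, negative $r$ can occur, and the integral is then to be read as the antiderivative that is odd in $s$. \hfill$\square$

\medskip
For $L=R$ we have $\Pi^{jk}=h^{jk}$ and $\wh P^{ij0k}=0$. Eq.~(\ref{eq:main}) becomes
\begin{equation}
N\wh R=N\mathcal R+\frac1N\big(K_{ab}K^{ab}-K^2\big)+N^3\omega^2
+2\nabla_a\Big(\frac KN\,u^a-Na^a-\nb^aN\Big),
\label{eq:EH}
\end{equation}
where
\begin{equation}
\mathcal R=2G_{ab}u^au^b+K_{ab}K^{ab}-K^2-3\omega^2 .
\label{eq:calR}
\end{equation}
When $\omega_{ab}=0$, $\mathcal R$ is the scalar curvature of the slices. If also $a^a=0$ and $\nb N=0$, Eq.~(\ref{eq:EH}) reduces to (\ref{eq:source}).

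\section{The step limit of the action}
\label{sec:step}

\subsection{Existence and boundary terms}

The Lovelock Lagrangian is non-linear in the curvature, so one might expect products of delta functions as $w\to0$. Result 1 shows that they cancel.

\medskip
\noindent{\bf Result 2.} {\it Let $L$ be a Lovelock Lagrangian. For every $\bm g$, $\bm u$, $\Sigma_0$ and every real or complex profile, the following limit holds in the sense of distributions:
\begin{align}
\lim_{w\to0}N\wh L={}&\theta(\lambda)\,L[\bm g]-i\,\theta(-\lambda)\,L[\bm g_E]
+\big[J^a(1)-J^a(-i)\big]\nabla_a\lambda\;\delta(\lambda)\nonumber\\
&+\nabla_a\Big(\big[F^{ab}(1)-F^{ab}(-i)\big]\nabla_b\lambda\;\delta(\lambda)\Big),
\label{eq:limit}
\end{align}
where $\theta$ is the Heaviside function. The action converges to}
\begin{equation}
S_0=\lim_{w\to0}S_w=\int_\V\dd v\int_1^{-i}\mathcal H(n)\,\dd n .
\label{eq:S0}
\end{equation}

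\noindent{\it Proof.} The right side of (\ref{eq:main}) consists of fixed linear differential operators, with smooth coefficients, acting on the powers $N^p$. Such operators are continuous on distributions. Hence the limit $\epsilon\to0^+$ exists for real profiles, and by (\ref{eq:powers}) the limit $w\to0$ is obtained by replacing $N^p$ with $N_0^p$.

We have $\nabla_a(N_0^p)=[1-(-i)^p]\,\delta(\lambda)\nabla_a\lambda$, which gives the delta function terms. The other terms sum to $W(n)+\nabla_aJ^a(n)$, with the constant value $n=1$ or $n=-i$. By (\ref{eq:main}) this is $L[\bm g]$ or $-iL[\bm g_E]$, and (\ref{eq:limit}) follows.

Finally, subtract from (\ref{eq:main}) its value at $N=1$ and integrate. The vector field under the divergence now has compact support, so it drops out. What remains tends to $\int_\V\dd v\,[W(-i)-W(1)]$, which is (\ref{eq:S0}). Any path avoiding $n=0$ may be used, since $\mathcal H$ is even and has no residue. \hfill$\square$

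\medskip
Consider a component of $\Sigma_0$ on which $\bm u$ is the normal pointing out of $\V$. There $\nabla_a\lambda=-\dot\lambda\,t_a$, so the last term of (\ref{eq:limit}) vanishes. The pullback of $\bm t$ to this component is zero, so $\omega_{ab}=0$ on it. The Gauss equation then gives
\[
\rho_{ijkl}(n)=\bar R_{ijkl}+n^{-2}(K_{ik}K_{jl}-K_{il}K_{jk}),
\]
with $\bar R_{ijkl}$ the intrinsic curvature. Use (\ref{eq:WJ}) with upper limits $1$ and $i$, and put $\delta_{\Sigma_0}=\dot\lambda\,\delta(\lambda)$. The surface term in (\ref{eq:limit}) becomes
\begin{equation}
\big(Q_+-i\,Q_-\big)\,\delta_{\Sigma_0},
\label{eq:surface}
\end{equation}
where
\begin{equation}
Q_\pm=2\sum_mm\,c_m\int_0^1\dd s\;\delta^{j\,i_2j_2\dots i_mj_m}_{k\,k_2l_2\dots k_ml_m}\,K^k_j
\prod_{r=2}^m\Big(\tfrac12\bar R^{k_rl_r}{}_{i_rj_r}\pm s^2K^{k_r}_{i_r}K^{l_r}_{j_r}\Big).
\label{eq:myers}
\end{equation}
These are the Myers terms \cite{Myers,PK} for a timelike and a spacelike normal respectively. Each side of the transition thus receives its own Dirichlet boundary term, with the same weight ($1$ or $-i$) as its bulk Lagrangian.

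For $L=R$, Eq.~(\ref{eq:surface}) is $2(1-i)K\delta_{\Sigma_0}$. This can be checked directly from the last term of (\ref{eq:source}), since
\[
\int_{-2}^{0}\frac{\dd\Theta}{\sqrt{1+\Theta+i0}}=2-2i .
\]
The real part is the term found in \cite{K1}. The imaginary part is, up to the choice of branch, the term assigned to the Euclidean action in \cite{K2}. For a general surface and congruence, (\ref{eq:EH}) gives $J^a(1)-J^a(-i)=2(1-i)Ku^a-2(1+i)a^a$.

\subsection{Lagrangians with a finite step limit}

Now let $L$ be any {\it polynomial Lagrangian}. By this we mean a finite real linear combination of complete metric contractions of products of the Riemann tensor and its covariant derivatives, of any order, with a constant term allowed. Its field equation tensor is defined by $\delta\int\sqrt{-g}L=-\int\sqrt{-g}\,E^{ab}\delta g_{ab}$.

\medskip
\noindent{\bf Result 3.} {\it For a polynomial Lagrangian and complex profiles, the following are equivalent.
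\begin{enumerate}
\item[(a)] $E^{ab}$ is the field equation tensor of a Lovelock Lagrangian.
\item[(b)] For all $(\mathcal M,\bm g)$, $\bm u$ and $\lambda$, the limit of $S_w$ exists and is independent of the profile.
\item[(c)] For all $(\mathcal M,\bm g)$, all hypersurface orthogonal $\bm u$, all $\lambda$ and each profile, $S_w$ stays bounded as $w\to0$.
\end{enumerate}}

\noindent{\it Proof.} The first variation of (\ref{eq:Sw}) with respect to $N$ is determined by $E^{ab}$. The straight path from $1$ to $N$ avoids zero, because $N$ lies in the fourth quadrant. Integrating along this path shows that $S_w$ depends on $L$ only through $E^{ab}$. So (a) implies (b) by Result 2. Clearly (b) implies (c). We derive (a) from (c) in three steps.

\smallskip
{\it Step 1: the second variation is bounded.} The density $N\wh L$ is a polynomial in $N$, $1/N$ and the derivatives of $N$, with smooth coefficients. The region $\lambda<-w$ contributes to $S_w$ a bounded term that is independent of $\nu$. The layer $|\lambda|\leq w$ contributes a finite sum of terms
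\[
w^{1-k}\int_{-1}^1\dd x\,A(wx)\,\mathcal P[\nu](x),
\]
where $k\geq0$, $A$ is smooth and independent of $\nu$, and $\mathcal P[\nu]$ is a monomial in $\nu$, $1/\nu$ and the derivatives of $\nu$. Taylor expansion of the functions $A$ gives
\begin{equation}
S_w[\nu]=\sum_{s=1}^{s_0}C_s[\nu]\,w^{-s}+O(1).
\label{eq:expansion}
\end{equation}
The Taylor remainders do not involve $\nu$, so (\ref{eq:expansion}) may be differentiated with respect to a parameter in $\nu$. By (c), every $C_s$ vanishes on every profile. Hence the derivatives of $S_w$ with respect to such a parameter are also bounded as $w\to0$.

Choose a profile $\nu_0$ that equals $1$ for $x\geq0$, and a non-zero smooth real function $\beta$ supported in $(0,1)$. For small real $\alpha$, $\nu_\alpha=\nu_0\sqrt{1-\alpha\beta}$ is again a profile. Put $\phi_w=\beta(\lambda/w)$. On the support of $\phi_w$ the metric is $\gh=\bm g+\alpha\,\phi_w\,\bm t\otimes\bm t$, and elsewhere it does not depend on $\alpha$.

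Let $\sqrt{-g}\,\mathcal E^{ab}[\bm\gamma]$ be the linearisation of $\sqrt{-g}\,E^{ab}$ at $\bm g$ in the direction $\bm\gamma$. Define a linear differential operator on scalars by
\[
\mathcal O\phi=t_at_b\,\mathcal E^{ab}[\phi\,\bm t\otimes\bm t].
\]
We have shown that
\begin{equation}
-\frac{\partial^2S_w}{\partial\alpha^2}\Big|_{\alpha=0}=\int\dd v\,\phi_w\,\mathcal O\phi_w=O(1).
\label{eq:bounded}
\end{equation}

\smallskip
{\it Step 2: $\mathcal O$ contains no derivatives.} Second variations commute, so $\mathcal O$ is formally self-adjoint. Its coefficients are real, so its order $r$ is even. Suppose $r\geq2$, and let $\sigma^{a_1\dots a_r}$ be its symmetrised leading coefficient. Then
\begin{equation}
\int\dd v\,\phi_w\mathcal O\phi_w=(-1)^{r/2}\,w^{1-r}\int\dd x\,\big(\beta^{(r/2)}\big)^2
\int\dd v\,\delta(\lambda)\,\sigma(\dd\lambda)+O(w^{2-r}),
\label{eq:leading}
\end{equation}
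where $\sigma(\dd\lambda)=\sigma^{a_1\dots a_r}\nabla_{a_1}\lambda\cdots\nabla_{a_r}\lambda$.

Take for $\V$ a small coordinate ball, placed so that $\sigma(\dd\lambda)\neq0$ at one point of its boundary. Let $f$ be smooth, positive, and equal to $1$ outside a small neighbourhood of that point. Replacing $\lambda$ by $f\lambda$ multiplies the last integrand in (\ref{eq:leading}) by $f^{r-1}$. If $f$ is large enough near the point, the integral is non-zero. This contradicts (\ref{eq:bounded}), so $r=0$.

Now let $q$ be any point and $T$ any function with $\dd T$ timelike at $q$. Apply the conclusion $r=0$ to a neighbourhood of $q$, with $\bm t\propto\dd T$, and absorb the normalisation in $\phi$. We obtain
\begin{equation}
\nabla_aT\,\nabla_bT\;\mathcal E^{ab}[\phi\,\dd T\otimes\dd T]\,\big|_q=0\qquad\text{whenever }\phi(q)=0.
\label{eq:key}
\end{equation}

\smallskip
{\it Step 3: the field equations are of second order.} In (\ref{eq:key}), replace $T$ by $T+\kappa\chi$, where $\kappa$ is constant and $\dd\chi(q)=0$. The prefactor is unchanged at $q$. The coefficient of $\kappa^2$ gives
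\[
\nabla_aT\,\nabla_bT\;\mathcal E^{ab}[\phi\,\dd\chi\otimes\dd\chi]\,\big|_q=0 .
\]
The covector $\dd T(q)$ ranges over an open set, and $\mathcal E^{ab}$ is symmetric, so the prefactor can be removed. Polarising in $\chi$, we get
\begin{equation}
\mathcal E^{ab}[\phi\,\dd\chi_1\,\dd\chi_2]\,\big|_q=0\qquad\text{if }\phi,\ \dd\chi_1,\ \dd\chi_2\text{ vanish at }q,
\label{eq:kernel}
\end{equation}
where products of one-forms are symmetrised.

For any functions $\xi,\eta$, expanding the right side verifies the identity
\begin{equation}
\xi^3\,\dd\eta\,\dd\eta=\xi\,\dd(\xi\eta)\,\dd(\xi\eta)-\tfrac14\,\xi\,\dd(\xi^2)\,\dd(\eta^2)-\tfrac12\,\eta\,\dd(\xi^2)\,\dd(\xi\eta).
\label{eq:identity}
\end{equation}
If $\xi$ and $\eta$ vanish at $q$, each term on the right has the form required in (\ref{eq:kernel}). This stays true after multiplication by any smooth function $\psi$. Polarising in $\xi$ and in $\eta$, we find that $\mathcal E^{ab}|_q$ annihilates every tensor
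\[
\psi\;y^cy^dy^e\,\dd y^f\dd y^g ,
\]
where the $y^c$ are coordinates centred at $q$. By Taylor's theorem, any symmetric $\bm\gamma$ that vanishes at $q$ together with its first two derivatives is locally a finite sum of such tensors. For all these $\bm\gamma$, then, $\mathcal E^{ab}[\bm\gamma]|_q=0$.

This holds about every Lorentzian metric. Suppose two metrics agree at $q$ through second derivatives. The straight path between them is Lorentzian near $q$, and $E^{ab}(q)$ is constant along it. Thus $E^{ab}$ depends only on the metric and its first two derivatives. It is also symmetric, and it is divergence-free because the action is covariant. Lovelock's theorem \cite{Lovelock} states that every covariantly constructed tensor with these three properties is the field equation tensor of a Lagrangian (\ref{eq:L}). This proves (a). \hfill$\square$

\subsection{The Euclidean action}

The action of $\bm g$ is real. In the step limit, the modulus of $e^{iS[\gh]}$ is therefore $e^{-I_E}$, where
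\begin{equation}
I_E=\mathrm{Im}\,S_0=\int_\V\dd v\;\mathrm{Im}\,W(-i).
\label{eq:IE}
\end{equation}
When $\bm u$ is normal to $\Sigma_0$, Eqs.~(\ref{eq:limit}) and (\ref{eq:surface}) give $I_E=-\int_\V L[\bm g_E]-\oint Q_-$, with $K_{ab}$ referred to the outward normal. This is the usual Euclidean action of $(\V,\bm g_E)$ with its boundary term.

We also allow minimally coupled scalar and gauge fields,
\[
L_{\rm m}=-\tfrac12(\nabla\varphi)^2-\mathcal U(\varphi)-\tfrac14\mathcal F_{ab}\mathcal F^{ab},
\]
and include their contribution in $I_E$. These fields are held fixed while $\bm g$ is replaced by $\gh$.

\medskip
\noindent{\bf Result 4.} {\it (a) For $L=(R-2\Lambda)/16\pi G_N+L_{\rm m}$ and arbitrary $\bm g$, $\bm u$, $\V$,
\begin{equation}
I_E=\frac1{8\pi G_N}\int_\V\dd v\,\Big[2\omega^2-\big(G_{ab}+\Lambda g_{ab}-8\pi G_NT_{ab}\big)u^au^b\Big].
\label{eq:offshell}
\end{equation}
In particular, on any solution of Einstein's equations,
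\begin{equation}
I_E=\frac1{4\pi G_N}\int_\V\dd v\;\omega_{ab}\omega^{ab}\;\geq\;0 ,
\label{eq:onshell}
\end{equation}
with equality if and only if $\bm u$ is irrotational in $\V$.

(b) Suppose instead that the gravitational Lagrangian is (\ref{eq:L}), with $c_m\neq0$ for some $2\leq m<D/2$. Then near every point of every spacetime, $I_E$ takes both signs as $\V$ and the irrotational field $\bm u$ are varied.}

\medskip
\noindent{\it Proof.} (a) By (\ref{eq:EH}), the Lagrangian $R-2\Lambda$ has
\[
W(n)=n(\mathcal R-2\Lambda)+n^{-1}(K_{ab}K^{ab}-K^2)+n^3\omega^2 .
\]
At $n=-i$ we have $n^{-1}=n^3=i$. Using (\ref{eq:calR}), the terms in $K_{ab}$ cancel:
\[
\mathrm{Im}\,W(-i)=-\mathcal R+2\Lambda+K_{ab}K^{ab}-K^2+\omega^2=4\omega^2-2(G_{ab}+\Lambda g_{ab})u^au^b .
\]
For the matter fields, $\wh g^{ab}=h^{ab}-N^{-2}u^au^b$ gives $N\wh L_{\rm m}=\varepsilon_1/N-\varepsilon_2N$, with
\[
\varepsilon_1=\tfrac12\dot\varphi^2+\tfrac12h^{ac}\mathcal F_{ab}\mathcal F_{cd}u^bu^d,\qquad
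\varepsilon_2=\tfrac12(\nb\varphi)^2+\mathcal U+\tfrac14\mathcal F_{ij}\mathcal F^{ij}.
\]
Eq.~(\ref{eq:powers}) applies. The imaginary part in $\V$ is $\varepsilon_1+\varepsilon_2=T_{ab}u^au^b$, as already noted in \cite{K2,SK}. Adding the two contributions gives (\ref{eq:offshell}).

(b) Terms with $2m>D-1$ do not contribute to (\ref{eq:H}), since there are only $D-1$ spatial directions. Let $M\geq2$ be the largest remaining $m$ with $c_m\neq0$. Fix a point $q$ and the vector $\bm u(q)$. This fixes $R_{ijkl}$ and the matter term at $q$. Take $\bm t\propto\dd T$ near $q$. By choosing the Hessian of $T$, we can make $K_{ij}(q)$ any symmetric matrix.

By (\ref{eq:gauss}) and (\ref{eq:H}), the integrand of $I_E$ at $q$ is a polynomial in $K_{ij}$. Its part of highest degree is
\[
c_M\,(2M)!\;e_{2M}(K)\;\,\mathrm{Im}\!\int_1^{-i}(n^{-2}-1)^M\dd n
=(-1)^Mc_M\,(2M)!\;e_{2M}(K)\sum_{s=0}^M\binom Ms\frac1{2s-1},
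\]
where $e_{2M}$ is the elementary symmetric polynomial of degree $2M$ in the eigenvalues. The sum is at least $M-1>0$.

Now take $K_{ij}=\kappa\,\mathrm{diag}(\pm1,1,\dots,1,0,\dots,0)$, with $2M$ non-zero entries, so that $e_{2M}=\pm\kappa^{2M}$. For large $\kappa$ the integrand at $q$ has whichever sign we choose. By continuity, so does $I_E$ for a small enough ball $\V$ around $q$. \hfill$\square$

\section{Examples}
\label{sec:examples}

We set $16\pi G_N=1$. The first two congruences are those considered in \cite{K1}. The third has vorticity.

\subsection{de Sitter spacetime in the flat slicing}

Take $\dd s^2=-\dd t^2+e^{2Ht}\dd\bm x^2$ with toroidal slices and $\bm u=\partial_t$, and let $\V$ be a slab $t_1\leq t\leq t_2$. Then $\rho_{ijkl}(n)=H^2n^{-2}(h_{ik}h_{jl}-h_{il}h_{jk})$, so that
\[
\mathcal H(n)=\sum_{2m<D}b_mn^{-2m},\qquad b_m=\frac{(D-1)!}{(D-1-2m)!}\,c_mH^{2m}.
\]
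The field equation is $\sum b_m=0$, and (\ref{eq:IE}) gives
\begin{equation}
I_E=\mathrm{Vol}(\V)\sum_{2m<D}\frac{(-1)^mb_m}{2m-1}.
\end{equation}
This vanishes in Einstein gravity. With a Gauss-Bonnet term added in $D\geq5$, it equals $\tfrac43b_2\mathrm{Vol}(\V)$.

For Einstein gravity in $D=4$ the cancellation is easily seen. The metric $\bm g_E$ is hyperbolic, with $R[\bm g_E]-2\Lambda=-18H^2$. If $\Delta$ is the difference between the volumes of the two boundary slices, then $\mathrm{Vol}(\V)=\Delta/3H$. The bulk contributes $6H\Delta$ and the GHY terms contribute $-6H\Delta$.

The same background shows how a non-Lovelock term fails. Take $L=R^2$ and a real profile, with $|\dot\lambda|=1$ near $\Sigma_0$. Eq.~(\ref{eq:source}) gives
\[
S_w=\frac1w\int\frac{\vartheta'^2\,\dd x}{\sqrt{1+\vartheta+i0}}\;\oint_{\Sigma_0}K^2+O(1).
\]
The first integral has a positive real part, so no real profile removes the divergence.

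\subsection{Radial geodesics in the Schwarzschild spacetime}

For ingoing radial geodesics of energy $E_\infty\geq1$, we have $u^r=-(E_\infty^2-1+r_s/r)^{1/2}$, where $r_s$ is the Schwarzschild radius. It was found in \cite{K1} that $R[\bm g_E]=-4(E_\infty^2-1)/r^2$, so the bulk Euclidean Lagrangian depends on the observer. On the other hand, $K=r^{-2}\partial_r(r^2u^r)$ gives
\[
\nabla_a(Ku^a)=\frac1{r^2}\,\partial_r\Big[2r(E_\infty^2-1)+\tfrac32r_s\Big]=\frac{2(E_\infty^2-1)}{r^2}.
\]
The surface term contributes $-2\int_\V\dd v\,\nabla_a(Ku^a)$ to $I_E$, and this cancels $-\int_\V\dd v\,R[\bm g_E]$. So $I_E=0$ for every $E_\infty$ and every region $\V$, in agreement with (\ref{eq:onshell}).

\subsection{Twisting geodesics in Minkowski spacetime}

For constants $\zeta$ and $k$, consider
\[
\bm u=\cosh\zeta\;\partial_t+\sinh\zeta\,\big(\cos kz\;\partial_x+\sin kz\;\partial_y\big).
\]
The integral curves are straight lines. With $b=k\sinh\zeta$, one finds $K=0$, $K_{ab}K^{ab}=\omega^2=b^2/2$ and $\mathcal R=-b^2$. For constant $N$, Eq.~(\ref{eq:EH}) gives
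\begin{equation}
\wh R=\tfrac12b^2\big(N-N^{-1}\big)^2 .
\label{eq:helix}
\end{equation}
This can be checked independently. The metric has the form $\dd z^2+\bm\gamma(z)$ with $\det\bm\gamma$ constant, so $\wh R=\tfrac14\mathrm{tr}[(\bm\gamma^{-1})'\bm\gamma']$. The trace is $-2b^2(1-N^2)(1-N^{-2})$, which reproduces (\ref{eq:helix}).

At $N=-i$ we have $\wh R=-2b^2$, and the surface term vanishes because $K=0=a^a$. Hence $I_E=2b^2\,\mathrm{Vol}(\V)=4\int_\V\dd v\,\omega^2$, as (\ref{eq:onshell}) requires.

\section{Implications and Discussion}

\begin{enumerate}
\item The GHY term found in \cite{K1} is the first case of a general rule. In a Lovelock theory, the bulk action alone generates the boundary terms on both sides of a change of signature. No separate prescription for the measure on $\Sigma_0$ is needed. The limit continues to exist for rotating observers, who have no orthogonal surfaces.

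\item Results 3 and 4 together single out Einstein's equations in every dimension $D\geq3$. Suppose a polynomial Lagrangian always has a finite step limit, and that there is at least one spacetime on which $I_E\geq0$ for all $\bm u$ and $\V$. Then $E_{ab}=c_1G_{ab}-\tfrac12c_0g_{ab}$. The second order of the field equations, which is a hypothesis in Lovelock's theorem, is here a consequence. In $D=4$, finiteness alone is enough.

\item It was asked in \cite{K1} whether anything in this construction is insensitive to $\bm u$, and an integral over $\bm u$ was proposed. On a solution of Einstein's equations, Eq.~(\ref{eq:onshell}) shows that the modulus of the weight in that integral is at most one. It equals one for all irrotational observers, whatever their expansion, shear and acceleration, and it is smaller for all others. Conversely, if $I_E=0$ for all $\V$ and all locally defined irrotational $\bm u$, then (\ref{eq:offshell}) forces Einstein's equations.

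\item Eq.~(\ref{eq:offshell}) is an exact form of the relation between the Euclidean action and the Einstein tensor found in \cite{K2}. It needs no expansion in the size of the region, and it holds for any congruence once the vorticity term is included. The overall sign differs from that of \cite{K2}, where the branch $N=+i$ was used.

\item The results have limits. The proof of Result 3 uses transition surfaces that are tilted with respect to $\bm u$, and it does not cover non-polynomial Lagrangians. The positivity (\ref{eq:onshell}) holds when the Lorentzian metric $\bm g$ solves the field equations, and it does not address the conformal factor problem or the convergence of the integral over $\bm g$. Finally, we have taken $\V$ compact and $\bm u$ smooth on it. The contributions from infinity, and from bifurcation surfaces where a static $\bm u$ is singular, matter for black hole thermodynamics and need a separate analysis.
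\end{enumerate}

\end{document}
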